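# Cyclic actions on products of spheres with prescribed homology

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $p$ be an odd prime. An action of $\mathbf Z/p$ on a product of spheres $(S^n)^k$ makes the homology group $H_n$ an integral representation of $\mathbf Z/p$. We ask which representations occur. The answer is immediate for $n$ even, so we take $n$ odd.

Two restrictions are known from the work of Adem and of Adem–Browder (cf. [2], [5]). For $n\neq 1,3,7$, the Hopf invariant one theorem forces the representation to be a permutation module modulo $2$. If the action is free, then the representation has a trivial direct summand. These conditions allow many modules which are not permutation modules at $p$, the simplest being $\mathbf Z\oplus\mathbf Z[\zeta_p]$. To our knowledge, no such module had been realized for $n\neq 1,3,7$.

We prove that the two conditions are sufficient for actions on finite complexes homotopy equivalent to $(S^n)^k$. The new ingredient is an action on a $p$-local product of $p-1$ spheres, of any odd dimension, whose homology is the ring of cyclotomic integers. Its fixed point set is a stage of the James construction.

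Our results solve the realization problem for finite complexes and groups of odd prime order. We do not decide whether the actions can be made smooth, and we obtain no new case of the rank conjecture for elementary abelian groups.

## Summary

§1. *Results.* We state the theorems and compare them with earlier work.

§2. *The cyclotomic action.* We attach free cells to a stage of the James construction so as to make its homology an exterior algebra.

§3. *Local models and their assembly.* We realize a representation at each prime and glue the local actions.

§4. *Finite complexes.* We replace the glued space by a finite complex with prescribed fixed points.

§5. *The necessary conditions.* We prove the two known restrictions, so that the classification is self-contained.

## §1. Results

**1.1. *Conventions.*** Throughout, $p$ is an odd prime, $C$ is the cyclic group of order $p$, and $n$ is a positive odd integer. We fix a primitive $p$th root of unity $\zeta$, and we set $R=\mathbf Z_{(p)}$. The augmentation ideal $I\subset \mathbf ZC$ is isomorphic to $\mathbf Z[\zeta]$. We write $H^*_C$ for Borel cohomology and $\hat H^*$ for Tate cohomology.

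For a set of primes $P$, the ring $\mathbf Z_P$ is obtained by inverting the primes outside $P$. We use a functorial localization of simply connected spaces, so that group actions pass to localizations (cf. [7]).

The James construction $JY$ is the free monoid on a pointed space $Y$, and $J_mY$ is the subspace of words of length at most $m$. If $Y$ has torsion-free homology, then $H_*(J_mY)=\bigoplus_{j\le m}\tilde H_*(Y)^{\otimes j}$ (cf. [11]).

**1.2. *Lattices.*** A lattice is a $\mathbf ZC$-module which is finitely generated and free over $\mathbf Z$. By the Diederichsen–Reiner theorem (cf. [10, §34]), a lattice $L$ is the direct sum of a trivial module $\mathbf Z^a$, of $b$ nonzero ideals of $\mathbf Z[\zeta]$, and of a projective $\mathbf ZC$-module of rank $c$. We call $(a,b,c)$ the type of $L$. We have
$$L\otimes R\cong R^a\oplus (I\otimes R)^b\oplus (RC)^c,\qquad \hat H^0(C;L)\cong(\mathbf Z/p)^a,\qquad \hat H^1(C;L)\cong(\mathbf Z/p)^b .$$
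The rank of $L$ is $k=a+(p-1)b+pc$. The dual lattice has the same type.

We say that a $C$-space $X$ *realizes* $L$ in dimension $n$ if $X$ is weakly equivalent to $(S^n)^k$ and $H_n(X;\mathbf Z)\cong L$ as a $\mathbf ZC$-module.

**1.3. THEOREM.** *Let $L$ be a lattice of type $(a,b,c)$. The following assertions are equivalent.*

1. *Some $C$-space realizes $L$ in dimension $n$.*
2. *A finite $C$-CW complex with fixed point set $(S^n)^{a+c}\times (J_{p-1}S^{n-1})^b$ realizes $L$ in dimension $n$.*
3. *We have $n\in\{1,3,7\}$ or $a\ge b$.*

**1.4. THEOREM.** *Let $L$ be a lattice of type $(a,b,c)$. The following assertions are equivalent.*

1. *A finite dimensional free $C$-CW complex realizes $L$ in dimension $n$.*
2. *A finite free $C$-CW complex realizes $L$ in dimension $n$.*
3. *We have $a\ge1$, and moreover $n\in\{1,3,7\}$ or $a\ge b$.*

The inequality $a\geq b$ says that $L\otimes\mathbf Q$ is a permutation representation. It is a restriction which comes from the prime $2$. The next statement shows that there is no analogous restriction at $p$.

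**1.5. THEOREM.** *For every odd $n\ge3$, there is a simply connected finite $C$-CW complex $E$ such that*
$$H_n(E;\mathbf Z)\cong I,\qquad E^C=J_{p-1}S^{n-1},$$
*together with a (non-equivariant) $p$-local equivalence $(S^n)^{p-1}\to E$.*

**1.6. *Examples.*** Take $L=\mathbf Z\oplus I$, of type $(1,1,0)$. For every odd $n$, theorem 1.4 gives a free action on a finite complex $X\simeq(S^n)^p$ such that $H_n(X;\mathbf F_p)$ has Jordan blocks of sizes $1$ and $p-1$. This is not a permutation module. So the permutation hypothesis in the theorem of Adem–Benson (cf. [4], [3, Theorem 2.3]) is a real restriction at odd primes in every odd dimension. At the prime $2$ it is automatic for $n\ne1,3,7$.

For the same lattice, theorem 1.3 gives an action with fixed point set $S^n\times J_{p-1}S^{n-1}$. This space has total Betti number $2p$, so it does not have the homology of a product of spheres.

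For $L=I$ and $n=7$, we obtain an action on a finite complex homotopy equivalent to $(S^7)^{p-1}$, for every odd $p$, although $S^7$ is not a loop space.

**1.7. *Earlier work.*** For $n=1$, the torus $(L\otimes\mathbf R)/L$ realizes $L$. For $n=3$, the lattice $I$ is realized by the quotient of $(S^3)^p$ by the diagonal subgroup. For $n=7$ and $p=3$, it is realized by triality on $\mathrm{Spin}(8)/G_2$. These examples depend on the multiplication of the sphere. The relation between the type of the lattice and the cohomology of the fixed point set is studied in [2].

The bound $p-1$ is familiar from the work of Cohen–Neisendorfer [8] and Wu [16]. They associate a $p$-local space with exterior homology to a complex with at most $p-1$ odd cells. Their results suggest theorem 1.5, but we need a strictly equivariant construction and we do not use them.

The remaining techniques are classical. The gluing of localizations is Zabrodsky's (cf. [17]), and its use for group actions goes back to Cooke (cf. [9]). The construction of finite complexes by attaching free cells follows Swan, Jones and Oliver–Petrie (cf. [15], [12], [13]).

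**1.8. *Even spheres and circles.*** In a product of spheres of the same even dimension, a class of that degree with square zero is a multiple of one of the standard generators. Therefore $C$ permutes these generators up to sign, and the homology is a permutation lattice. Every permutation lattice occurs. There is no free action on a finite complex, because the Euler characteristic is a power of $2$.

For $n=1$, the fixed point set of $(L\otimes\mathbf R)/L$ is a compact abelian group of dimension $a+c$ with $p^b$ components. This agrees with theorem 1.3, since $J_{p-1}S^0$ consists of $p$ points. If $L=\mathbf Z\oplus L'$, then we get a free action by rotating the first factor of $S^1\times (L'\otimes\mathbf R)/L'$.

The existence assertions are thus settled for $n=1$. **In §§2–4 we assume $n\ge3$.**

## §2. The cyclotomic action

We prove theorem 1.5 in this section. We set $V=I\otimes R$, and we let $K_j$ be the kernel of the projection $V^{\otimes j}\to\Lambda^jV$.

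**2.1. LEMMA.** *For $1\le j\le p-1$, the $RC$-module $K_j$ is free, and $V^{\otimes j}\cong\Lambda^jV\oplus K_j$.*

*Proof:* Since $j!$ is invertible in $R$, antisymmetrization gives an equivariant splitting.

The exact sequence $0\to V\to RC\to R\to0$ gives $\hat H^i(C;V^{\otimes j})\cong\hat H^{i-j}(C;R)$. So the group $\hat H^0\oplus\hat H^1$ of $V^{\otimes j}$ has order $p$.

The rank $\binom{p-1}{j}$ of $\Lambda^jV$ is prime to $p$. Hence $\Lambda^jV$ is not free, and its Tate cohomology is nonzero by paragraph 1.2. It follows that the Tate cohomology of $K_j$ vanishes. As $K_j$ is the localization of a lattice, it is free by paragraph 1.2. ∎

**2.2. *The source.*** Let $\Theta$ be the graph with two vertices joined by $p$ edges. The group $C$ fixes the vertices and permutes the edges cyclically. We take one vertex as a base point, and we form the pointed simplicial set
$$Y=S^{n-1}\wedge\Theta .$$
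It has the homotopy type of a wedge of $p-1$ spheres of dimension $n$. We have $H_n(Y)\cong I$ and $Y^C=S^{n-1}$.

Let $E_1$ be the realization of $J_{p-1}Y$. This is a finite $(n-1)$-connected $C$-CW complex. A word is fixed exactly when its letters are fixed, so $E_1^C=J_{p-1}S^{n-1}$. We have
$$H_{jn}(E_1;R)=V^{\otimes j}\qquad(0\le j\le p-1),$$
and the other homology groups vanish.

We want to kill the submodules $K_j$. They are not all spherical in $E_1$. The role of the next space is to make each of them spherical once the preceding ones have been killed.

**2.3. *The target.*** We use the simplicial monoid $\Gamma^+Y$ of Barratt–Eccles (cf. [6]), which has the following properties.

- It is a functor of $Y$, it contains $Y$, and it is a model of $\Omega^\infty\Sigma^\infty Y$ for $Y$ connected.
- It has a natural multiplicative filtration whose quotients are the extended powers
$$D_jY=(E\Sigma_j)_+\wedge_{\Sigma_j}Y^{\wedge j}.$$
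- The monoid map $JY\to\Gamma^+Y$ preserves filtrations and induces the canonical maps $Y^{\wedge j}\to D_jY$.

Let $Q$ be the realization of $\Gamma^+Y$. It is $(n-1)$-connected, and we have an equivariant map $f_1:E_1\to Q$.

**2.4. LEMMA.** *In degrees at most $pn-2$, the homology $H_*(Q;R)$ consists of the modules $H_{jn}(Q;R)=\Lambda^jV$ for $0\le j\le p-1$. The map $f_1$ induces the projections $V^{\otimes j}\to\Lambda^jV$.*

*Proof:* For $j<p$, the order of $\Sigma_j$ is invertible in $R$. So $\tilde H_*(D_jY;R)$ is the module of coinvariants of $V^{\otimes j}$, placed in degree $jn$. As $n$ is odd, the permutations act with signs, and this module is $\Lambda^jV$.

For $j\ge p$, the space $D_jY$ has no reduced homology below degree $pn$. The degrees $jn$ are not adjacent. The assertions therefore follow from the long exact sequences of the filtration. ∎

**2.5. LEMMA.** *There are finite $C$-CW complexes $E_1\subset E_2\subset\dots\subset E_{p-1}$ and equivariant extensions $f_j:E_j\to Q$ of $f_1$ with the following properties.*

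1. *For $j\geq2$, the complex $E_j$ is obtained from $E_{j-1}$ by attaching free orbits of cells of dimension $jn+1$.*
2. *The map $H_*(E_1;R)\to H_*(E_j;R)$ is surjective, with kernel $K_2\oplus\dots\oplus K_j$.*

*Proof:* Suppose that $E_{j-1}$ and $f_{j-1}$ are constructed, where $2\le j\le p-1$. We write $(Q,E_{j-1})$ for the mapping cylinder pair.

By lemma 2.4, the map $f_{j-1}$ is bijective on $R$-homology in degrees less than $jn$. In degree $jn$ it is surjective with kernel $K_j$. Moreover $H_{jn+1}(Q;R)=0$, because $jn+1\le pn-2$ and $jn+1$ is not a multiple of $n$. Hence
$$H_i(Q,E_{j-1};R)=0\quad(i\le jn),\qquad \partial:H_{jn+1}(Q,E_{j-1};R)\xrightarrow{\ \cong\ }K_j .$$

Both spaces are $2$-connected. The $p$-local relative Hurewicz theorem gives an equivariant isomorphism
$$\pi_{jn+1}(Q,E_{j-1})\otimes R\cong K_j .$$
By lemma 2.1, this module has an $RC$-basis. After multiplication by integers prime to $p$, the basis elements are represented by maps of pairs $(D^{jn+1},S^{jn})\to(Q,E_{j-1})$.

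We attach one free orbit of cells to $E_{j-1}$ for each of these maps. This defines $E_j$, and the maps of discs define $f_j$. The boundary map
$$H_{jn+1}(E_j,E_{j-1};R)\to H_{jn}(E_{j-1};R)$$
is injective with image $K_j$. Assertion (2) follows. ∎

**2.6. *Proof of theorem 1.5.*** We take $E=E_{p-1}$. We have only added free cells of dimension greater than $2n$ to $E_1$. So $E$ is simply connected, $H_n(E;\mathbf Z)\cong I$, and $E^C=J_{p-1}S^{n-1}$. By lemma 2.5, we have $H_*(E;R)=\Lambda^*V$.

Choose based maps $\alpha_1,\dots,\alpha_{p-1}:S^n\to|Y|$ which represent a basis of $I$. Their product in the James construction is a map
$$(S^n)^{p-1}\to E_1\subset E,\qquad (x_1,\dots,x_{p-1})\mapsto\alpha_1(x_1)\cdots\alpha_{p-1}(x_{p-1}).$$
It sends the standard homology basis to the monomials $\alpha_{i_1}\wedge\dots\wedge\alpha_{i_j}$ with $i_1<\dots<i_j$. These form a basis of $\Lambda^*V$, so the map is a $p$-local equivalence. ∎

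## §3. Local models and their assembly

We fix a lattice $L$ of type $(a,b,c)$ and rank $k$. We assume that $n\in\{3,7\}$ or $a\ge b$.

**3.1. LEMMA.** *Let $P$ be a set of primes. A matrix with entries in $\mathbf Z_P$ is induced on $H_n$ by a map $(S^n_P)^m\to(S^n_P)^{m'}$ in each of the following cases:*

1. *$n\in\{3,7\}$;*
2. *$2\notin P$;*
3. *each row has at most one entry which is not divisible by $2$ in $\mathbf Z_P$.*

*Proof:* It suffices to treat one row. The space $S^n_P$ has self-maps of every degree in $\mathbf Z_P$. In case (1), we combine them by the multiplication of $S^n$.

Since $n$ is odd, we have $2[\iota_n,\iota_n]=0$. So there is a map $\mu:S^n\times S^n\to S^n$ of bidegree $(2,1)$. If $h_i$ has degree $d_i$, then the map
$$\mu\bigl(h_1(x_1),\mu(h_2(x_2),\dots,h_m(x_m))\bigr)$$
has degrees $(2d_1,\dots,2d_{m-1},d_m)$. After reordering the factors, this proves (3), of which (2) is a special case. ∎

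**3.2. *Local models.*** We partition the set of primes as follows.

- If $n\in\{3,7\}$, there are two parts: $\{p\}$ and its complement $P'$.
- Otherwise there are three parts: $\{p\}$, $\{2\}$ and the set $P'$ of all remaining primes.

In the second case we have $a\geq b$. Let $\Omega$ be the $C$-set with $a-b$ fixed points and $b+c$ free orbits. Then $L\otimes\mathbf Q\cong\mathbf Q[\Omega]$. The ring $\mathbf Z_{(2)}C=\mathbf Z_{(2)}\times\mathbf Z_{(2)}[\zeta]$ is a product of principal ideal domains, so we also have $L\otimes\mathbf Z_{(2)}\cong\mathbf Z_{(2)}[\Omega]$. As $GL_k(\mathbf Z)\to GL_k(\mathbf F_2)$ is onto, we can choose a $\mathbf Z$-basis of $L$ which is congruent to $\Omega$ modulo $2$. In the first case we choose any basis.

The basis identifies $L$ with $H_n(\Pi)$, where $\Pi=(S^n)^k$. A *$P$-local model* is a $C$-CW complex $X_P$ together with a non-equivariant $P$-localization map $\sigma_P:\Pi\to X_P$ such that the induced isomorphism $L\otimes\mathbf Z_P\to H_n(X_P)$ is equivariant.

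**3.3. *The model at $p$.*** Consider the finite $C$-CW complex
$$Z=(S^n)^a\times E^b\times\bigl((S^n)^p\bigr)^c .$$
Here $E$ is given by theorem 1.5, and $C$ permutes the factors of $(S^n)^p$ cyclically. We use one of two actions on $(S^n)^a$.

- In the *fixed case*, the action on $(S^n)^a$ is trivial. Then $Z^C=(S^n)^{a+c}\times(J_{p-1}S^{n-1})^b$.
- In the *free case*, which requires $a\ge1$, the group acts on one sphere by complex scalars and trivially on the others. Then $Z^C=\emptyset$.

In both cases $Z$ is $p$-locally equivalent to $\Pi$, and $H_n(Z;R)\cong L\otimes R$. We fix such an isomorphism and we set $X_{\{p\}}=Z_{(p)}$. By lemma 3.1(2), there is a map $\sigma_{\{p\}}$ which induces this isomorphism.

**3.4. *The model at $2$.*** When $n\notin\{3,7\}$, we set $X_{\{2\}}=(S^n_{(2)})^\Omega$, with the permutation action. The matrix of $L\to\mathbf Z_{(2)}[\Omega]$ is congruent to the identity modulo $2$. So lemma 3.1(3) provides $\sigma_{\{2\}}$.

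**3.5. *The model at $P'$.*** Since $p$ is invertible in $\mathbf Z_{P'}$, the module $M=L\otimes\mathbf Z_{P'}$ is projective over $\mathbf Z_{P'}C$. We write it as the image of an equivariant idempotent $e$ of $F=(\mathbf Z_{P'}C)^m$.

Let $A=\mathrm{Map}(C,(S^n_{P'})^m)$, so that $H_n(A)\cong F$. Let $\epsilon:A\to(S^n_{P'})^m$ be the evaluation at $1\in C$. By lemma 3.1, there is a map $h:A\to(S^n_{P'})^m$ such that $h_*=\epsilon_*e$ on $H_n$.

By coinduction, there is a unique equivariant map $\tilde h:A\to A$ with $\epsilon\tilde h=h$. The same universal property for modules shows that $\tilde h_*=e$ on $H_n(A)$. Since the cohomology of $A$ is an exterior algebra, $\tilde h$ induces $\Lambda^je$ on $H_{jn}(A)=\Lambda^jF$.

Let $X_{P'}$ be the mapping telescope of $\tilde h$. Its homology is $\Lambda^*M$. By lemma 3.1, some map $\Pi\to A$ induces the inclusion $L\subset M\subset F$. Its composite with $A\to X_{P'}$ is the required localization $\sigma_{P'}$.

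**3.6. PROPOSITION.** *Let $K=Z^C$, in the fixed case or in the free case. There is a $C$-space $X$ which realizes $L$, together with an equivariant map $K\times EC\to X$ which induces an isomorphism on $H^i_C(-;\mathbf F_p)$ for all large $i$.*

*Proof:* Let $B$ be an Eilenberg–MacLane space $K(L\otimes\mathbf Q,n)$ with its linear action. For a free $C$-CW complex $W$, the equivariant homotopy classes of maps $W\to B$ are given by
$$H^n_C(W;L\otimes\mathbf Q)=\mathrm{Hom}_C(H_n(W),L\otimes\mathbf Q).\tag{$*$}$$
In particular, the inclusions $L\otimes\mathbf Z_P\subset L\otimes\mathbf Q$ are induced by equivariant maps $X_P\times EC\to B$. These maps are rationalizations. We let $X$ be their homotopy fibre product over $B$.

*The space $X$ realizes $L$.* The homotopy fibre of $X_P\times EC\to B$ is simply connected, and its homotopy groups are $P$-primary torsion groups. The parts of our partition are disjoint. Hence $X$ is simply connected, and each projection $X\to X_P$ is a $P$-local equivalence.

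The composites of the maps $\sigma_P$ with the maps to $B$ agree on $H_n$, so they are homotopic. We obtain a map $\Pi\to X$ which lifts every $\sigma_P$. It is a local equivalence at each prime, hence a weak equivalence. Finally, the equivariant map $H_n(X)\to H_n(B)=L\otimes\mathbf Q$ is injective with image $L$.

*The free case.* The maps $X\to X_{\{p\}}\leftarrow Z$ are equivariant mod $p$ equivalences. So $H^*_C(X;\mathbf F_p)\cong H^*(Z/C;\mathbf F_p)$, which vanishes in large degrees. This is the assertion for $K=\emptyset$.

*The fixed case.* The homology of $J_{p-1}S^{n-1}$ lies in even degrees, so $H_n(K)=H_n((S^n)^{a+c})$. The inclusion $K\subset Z$ induces a map $\phi:H_n(K)\to L^C\otimes R$.

Choose an integer $d$ prime to $p$ such that $d\phi$ takes values in $2L^C$. Let $\theta:K\to K$ have degree $d$ on each factor $S^n$, and be the identity on the other factors. We let $\kappa_{\{p\}}$ be the composite of $\theta$ with $K\subset Z\to X_{\{p\}}$.

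For the other parts $P$, we define $\kappa_P:K\to X_P$ by projecting to $(S^n)^{a+c}$ and mapping into fixed points.

- For $P=\{2\}$, the fixed point set of $X_{\{2\}}$ is a product of local spheres with $H_n=L^C\otimes\mathbf Z_{(2)}$. We realize $d\phi$ by lemma 3.1(3), all entries being even.
- For $P=P'$, the space $A^C$ is a product of local spheres with $H_n=F^C\supset M^C$. We realize $d\phi$ by lemma 3.1, and we compose with $A\to X_{P'}$.

All the maps $\kappa_P$ are equivariant and induce $d\phi$ on $H_n$. By $(*)$, the resulting maps $K\times EC\to B$ are equivariantly homotopic. They therefore lift to an equivariant map $K\times EC\to X$.

It remains to examine the composite of this map with the mod $p$ equivalence $X\to X_{\{p\}}$, which is $\kappa_{\{p\}}$. The maps $\theta$ and $Z\to X_{\{p\}}$ are mod $p$ equivalences. The inclusion $K\subset Z$ is an isomorphism on $H^i_C$ for $i>\dim Z$, because $C$ acts freely outside $K$. The proposition follows. ∎

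## §4. Finite complexes

**4.1. *The class group.*** Let $\mathcal O=\mathbf Z[1/p,\zeta]$. This ring is a direct factor of $\mathbf Z[1/p]C$, so the functor $-\otimes_{\mathbf ZC}\mathcal O$ is exact. It kills the modules with trivial action.

By Rim's theorem (cf. [14]), extension of scalars gives an isomorphism $\tilde K_0(\mathbf ZC)\cong\tilde K_0(\mathbf Z[\zeta])$. The only prime of $\mathbf Z[\zeta]$ above $p$ is principal. Hence
$$\tilde K_0(\mathbf ZC)\cong\tilde K_0(\mathcal O).$$

The ring $\mathcal O$ is a Dedekind domain, so every finitely generated $\mathcal O$-module has a class in $\tilde K_0(\mathcal O)$. For a $C$-space $W$ with finitely generated total homology, we set
$$w(W)=\sum_i(-1)^i\,[H_i(W)\otimes_{\mathbf ZC}\mathcal O]\in\tilde K_0(\mathcal O).$$
If $W$ is a finite $C$-CW complex, then its cellular chains become free over $\mathcal O$. In that case $w(W)=0$.

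**4.2. LEMMA.** *If $X$ realizes a lattice $L$, then $w(X)=0$.*

*Proof:* We have equivariant isomorphisms $H_{jn}(X)\cong\Lambda^jL$. The torus $T=(L\otimes\mathbf R)/L$ has $H_j(T)\cong\Lambda^jL$. As $n$ is odd, we get $w(X)=w(T)$. But $T$ is a finite $C$-CW complex. ∎

**4.3. PROPOSITION.** *Let $X$ be a simply connected $C$-space with finitely generated total homology and $w(X)=0$. Let $K$ be a finite complex, possibly empty, with trivial action. Suppose that an equivariant map $K\times EC\to X$ induces an isomorphism on $H^i_C(-;\mathbf F_p)$ for all large $i$.*

*Then there is a finite $C$-CW complex $X'$ with fixed point set $K$, and an equivariant map $X'\to\mathrm{Map}(EC,X)$ which is a non-equivariant weak equivalence.*

*Proof:* Set $\hat X=\mathrm{Map}(EC,X)$. The constant maps give an equivariant map $X\to\hat X$ which is a weak equivalence. By adjunction, we have an equivariant map $K\to\hat X$.

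Choose $N\ge2$ greater than $\dim K$ and greater than the top degree of $H_*(X)$. By attaching finitely many free orbits of cells to $K$, we obtain an $N$-dimensional complex $W$ with an equivariant $N$-connected map $W\to\hat X$. The relative homology of $(\hat X,W)$ is concentrated in degree $N+1$, where it is the lattice
$$U=H_{N+1}(\hat X,W)\cong H_N(W).$$

The group $C$ acts freely on $W\setminus K$, so our assumption implies that $H^i_C(\hat X,W;\mathbf F_p)=0$ for large $i$. This group is $H^{i-N-1}(C;\mathrm{Hom}(U,\mathbf F_p))$. A trivial or cyclotomic summand of $U$ would contribute to it in every large degree. Hence $U$ is projective, by paragraph 1.2.

We have $H_i(W)\cong H_i(X)$ for $i<N$. Therefore
$$0=w(W)=w(X)+(-1)^N[U\otimes_{\mathbf ZC}\mathcal O].$$
By paragraph 4.1, the module $U$ is stably free.

We attach free orbits of $N$-cells to $W$ by constant maps until $U$ is free. The relative Hurewicz theorem then allows us to represent a $\mathbf ZC$-basis of $U$ by maps $(D^{N+1},S^N)\to(\hat X,W)$. We attach the corresponding free orbits of $(N+1)$-cells.

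The resulting complex $X'$ is finite and simply connected, and its fixed point set is $K$. The map $X'\to\hat X$ is a homology isomorphism, hence a weak equivalence. ∎

**4.4. *The existence assertions.*** Assume condition (3) of theorem 1.3. We apply proposition 3.6 in the fixed case, then lemma 4.2 and proposition 4.3. We obtain a finite complex which realizes $L$ and has the stated fixed point set. This proves $(3)\Rightarrow(2)$ in theorem 1.3.

Under condition (3) of theorem 1.4, we use the free case of proposition 3.6 instead. The resulting finite complex has no fixed point, so the action is free. This proves $(3)\Rightarrow(2)$ in theorem 1.4.

The implications $(2)\Rightarrow(1)$ are clear.

## §5. The necessary conditions

The two propositions of this section are not new (cf. [2], [5]). Here $n$ is any positive odd integer.

**5.1. PROPOSITION.** *Suppose that $n\notin\{1,3,7\}$ and that a lattice $L$ of type $(a,b,c)$ is realized in dimension $n$. Then $a\ge b$.*

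*Proof:* A map $S^n\times S^n\to S^n$ of bidegree $(d,d')$ gives the relation $dd'[\iota_n,\iota_n]=0$. By Adams' theorem (cf. [1]), the class $[\iota_n,\iota_n]$ has order $2$. So $dd'$ is even.

Consequently, the matrix of a self-map of $(S^n)^k$ has at most one odd entry in each row. For a self-equivalence, the reduction modulo $2$ is therefore a permutation matrix.

Thus $L/2L$ has a basis permuted by $C$, with $s$ free orbits and $t$ fixed elements. Since $p$ is invertible in $\mathbf Z_{(2)}$, we have
$$s+t=\dim(L/2L)^C=\mathrm{rank}\,L^C=a+c .$$
We also have $ps+t=a+(p-1)b+pc$. These equations give $s=b+c$ and $t=a-b$. ∎

**5.2. PROPOSITION.** *If a finite dimensional free $C$-CW complex $X$ realizes a lattice of type $(a,b,c)$, then $a\ge1$.*

*Proof:* Suppose that $a=0$, so that $H^n(X;R)\cong V^b\oplus(RC)^c$.

We invert a generator $v\in H^2(C;R)$ in the Serre spectral sequence of the Borel construction. We obtain a multiplicative spectral sequence with finitely many rows and with
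$$E_2=\hat H^*\bigl(C;\Lambda^*(V)^{\otimes b}\otimes\Lambda^*(RC)^{\otimes c}\bigr).$$
It converges to $H^*_C(X;R)[v^{-1}]$, which is zero by our assumption. Its bottom row is $\mathbf F_p[v^{\pm1}]$.

We first find generators of $E_2$. Let $u\in\hat H^1(C;V)$ be the class of the extension $0\to V\to RC\to R\to0$. For every $RC$-module $M$, the cup product with $u^{\otimes j}$ is an isomorphism
$$\hat H^i(C;M)\to\hat H^{i+j}(C;V^{\otimes j}\otimes M).$$
By lemma 2.1, we may replace $V^{\otimes j}$ by $\Lambda^jV$ for $j\le p-1$. On the other hand, $\Lambda^j(RC)$ is free for $0<j<p$, and it is trivial of rank one for $j=0$ and $j=p$.

It follows that $E_2$ is generated over its bottom row by two families of classes:

- the classes $u_1,\dots,u_b\in E_2^{1,n}$ of the summands $V$;
- the products $\omega_i=\prod_{g\in C}g\,x_i\in E_2^{0,pn}$, where $x_i$ is an integral class which generates the $i$th summand $RC$.

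A differential on $u_i$ can only land in the bottom row, in the odd degree $n+2$. So $u_i$ is a permanent cycle.

The class $x_i$ and its translates define an equivariant map $X\to K(\mathbf Z,n)^{\wedge p}$. The target is $(pn-1)$-connected and has a fixed base point. Its fundamental class is invariant, because a $p$-cycle is an even permutation. This class therefore extends to the Borel construction. Its pullback to $X$ is $\pm\omega_i$, so $\omega_i$ is a permanent cycle as well.

The spectral sequence thus collapses and has a nonzero limit. This is a contradiction. ∎

Propositions 5.1 and 5.2 give the implications $(1)\Rightarrow(3)$, and the proofs of theorems 1.3 and 1.4 are complete.
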